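\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\monk}{M\"onkemeyer}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The $n$-dimensional Minkowski function]{A short construction of the\\ $n$-dimensional Minkowski function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that exactly one homeomorphism of the $n$-simplex conjugates the \monk{} map with the tent map. We give a short, self-contained proof. A single elementary estimate shows that the cylinders of both maps shrink to points, so the convergence of the \monk{} algorithm is proved along the way. The conjugacy is then a limit of pull-backs of the identity, and its uniqueness comes from counting preimages.
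\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70; 37C15}

\maketitle

\section{Preliminaries}

Subdivide $[0,1]$ repeatedly in two ways, once by inserting the mediant of each pair of adjacent fractions, and once by inserting their midpoint. Matching the division points in order, and extending by continuity, yields Minkowski's question mark function~\cite{salem}. Four of its features will concern us:
\begin{enumerate}
\item it is an increasing homeomorphism;
\item it carries the rationals onto the dyadic rationals;
\item it is self-similar;
\item it is the only homeomorphism that turns the Farey map $\min(x,1-x)/\max(x,1-x)$ into the tent map $2\min(x,1-x)$.
\end{enumerate}

Two-dimensional versions were studied by Beaver and Garrity~\cite{bg}, and later by Garrity and McDonald~\cite{gm}. Panti~\cite[Theorem~2.1]{panti08} extended~(4) to every dimension, with the \monk{} map in the role of the Farey map. His result is Theorem~\ref{main} below.

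The main difficulty is to show that the cylinders of the two maps shrink to points. In~\cite{panti08} this is done in two unrelated ways. For the \monk{} map it is quoted from~\cite[Satz~10]{monk} and~\cite[Lemma~19]{schweiger}; the recent paper~\cite{panti26} relies on the same two sources. For the tent map it is derived from a theorem of Daubechies and Lagarias on infinite matrix products~\cite{dl}, whose hypothesis is checked through a winning strategy in a game on a graph. The conjugacy is then built from two isomorphic towers of simplicial complexes and a quotient of the Cantor space. Uniqueness uses the topological invariance of the boundary of the simplex, and the location of the fixed points.

The proof given here needs none of these tools, and quotes nothing beyond the basic facts on metric spaces. We treat both maps at once. A count of nonzero coordinates and an induction on denominators show that, starting from time $t$, the next $n^2$ subdivisions reduce diameters by a proportion at least $2^{-n^2}/(t+1)$. The cylinders shrink because the harmonic series diverges. After that, existence is a Cauchy sequence argument, and uniqueness holds because a conjugacy preserves the set of points with a single preimage.

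Several ingredients have earlier sources. Contraction by matrices whose columns overlap, called \newword{scrambling} matrices, is classical in the theory of Markov chains~\cite{hajnal}. Its use for the tent map is due to Panti, whose game proves Lemma~\ref{overlap} with the better length $n(n+1)/2$. Our points are that the length $n^2$ needs no game, and that the same lemma also settles the \monk{} map. The barycentric form of that map, and a count of zero coordinates along its orbits, appear in~\cite[\S3]{panti11}, where they serve to bound the number of codings of a point. The monotonicity of the denominators in Lemma~\ref{balance} is noted in the proof of~\cite[Theorem~3.5]{panti08}, with a reference to~\cite{grabiner}. The agreement of the inverse branches on a facet, and the reduction of uniqueness to the invariance of the two halves of the simplex, also come from~\cite{panti08}. Iterated pull-back is a standard way of building conjugacies~\cite[\S2.4]{kh}. We know the convergence results of~\cite{monk} and~\cite{schweiger} through the accounts in~\cite{panti08,panti26}, and claim no priority over them for individual steps.

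As to names, we follow~\cite{panti08}. Up to a change of coordinates, the \monk{} algorithm is Selmer's algorithm on its absorbing simplex.

\section{The $n$-dimensional Minkowski function}

Fix $n\ge1$, and let $\Delta=\{x\in\Rbb^n:1\ge x_1\ge\cdots\ge x_n\ge0\}$. The \newword{\monk{} map} and the \newword{tent map} are the selfmaps of $\Delta$ given by
\begin{align*}
M(x)&=\begin{cases}
(x_1,\,x_1-x_n,\ldots,x_{n-1}-x_n)/(1-x_n), & \text{if $x_1+x_n\le1$;}\\
(1-x_n,\,x_1-x_n,\ldots,x_{n-1}-x_n)/x_1, & \text{if $x_1+x_n\ge1$;}
\end{cases}\\
T(x)&=\begin{cases}
(x_1+x_n,\,x_1-x_n,\ldots,x_{n-1}-x_n), & \text{if $x_1+x_n\le1$;}\\
(2-x_1-x_n,\,x_1-x_n,\ldots,x_{n-1}-x_n), & \text{if $x_1+x_n\ge1$.}
\end{cases}
\end{align*}

\begin{theorem}[Panti]\label{main}
Exactly one homeomorphism $\Phi:\Delta\to\Delta$ satisfies $T=\Phi\circ M\circ\Phi^{-1}$.
\end{theorem}

We first put $M$ and $T$ in a common form. The barycentric coordinates
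\[
(y_0,y_1,\ldots,y_n)=(1-x_1,\;x_n,\;x_{n-1}-x_n,\;\ldots,\;x_1-x_2)
\]
identify $\Delta$ with the simplex spanned by the standard basis $e_0,\ldots,e_n$ of $\Rbb^{n+1}$. Let $\norm{v}=\sum\abs{v_i}$. For a nonzero vector $v\ge0$, write $[v]=v/\norm{v}\in\Delta$, and call $\{i:v_i>0\}$ the \newword{support} of $v$. For $1/2\le c\le1$, define a continuous map $F_c:\Delta\to\Delta$ by
\begin{equation}\label{family}
F_c(y)=\bigl[\,\abs{y_0-y_1},\;y_2,\ldots,y_n,\;c^{-1}\min(y_0,y_1)\,\bigr].
\end{equation}
Substitution gives $M=F_1$ and $T=F_{1/2}$; the vector in brackets has norm $1-\min(y_0,y_1)$ in the first case, and $1$ in the second. For $n=1$ the list $y_2,\ldots,y_n$ is empty, and \eqref{family} is the family of Giampieri and Isola~\cite{gi}.

Let $\Delta_0$ and $\Delta_1$ be the halves of $\Delta$ on which $y_0\ge y_1$ and $y_0\le y_1$, respectively. For $a=0,1$, the map $F_c$ sends $\Delta_a$ bijectively onto $\Delta$. Its inverse is $\psi_a(y)=[C_ay]$, where the matrices $C_a$ are given by
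\begin{equation}\label{matrices}
\begin{split}
C_0v&=(v_0+cv_n,\;cv_n,\;v_1,\ldots,v_{n-1}),\\
C_1v&=(cv_n,\;v_0+cv_n,\;v_1,\ldots,v_{n-1}).
\end{split}
\end{equation}
These are the matrices $A_a$ of~\cite{panti08} when $c=1$, and the matrices $B_a$ when $c=1/2$. Put $\Sigma=\Delta_0\cap\Delta_1$ and $\Lambda=\{y\in\Delta:y_0=0\}$. The formulas show that, for every $c$,
\begin{equation}\label{fold}
F_c^{-1}(\Lambda)=\Sigma,
\qquad\text{and}\qquad
\psi_0(y)=\psi_1(y)\iff y\in\Lambda.
\end{equation}

Given a binary word $w=a_0\ldots a_{t-1}$, of length $\abs{w}=t$, let $C_w=C_{a_0}\cdots C_{a_{t-1}}$ and $\psi_w=\psi_{a_0}\circ\cdots\circ\psi_{a_{t-1}}$. The \newword{cylinder} $\Delta_w=\psi_w(\Delta)$ is the simplex with vertices $[C_we_0],\ldots,[C_we_n]$. The cylinders with $\abs{w}=t$ cover $\Delta$. Let $\delta_t(c)$ be the largest of their diameters, with respect to $\norm{\cdot}$. Since $\Delta_{wa}\subseteq\Delta_w$, it is nonincreasing in~$t$.

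We show that $\delta_t(c)\to0$, and then deduce existence and uniqueness. Set $N=n^2$.

\begin{lemma}\label{overlap}
If $\abs{u}=N$, then the supports of any two columns of $C_u$ intersect.
\end{lemma}
\begin{proof}
Let $v\ge0$ be nonzero. By~\eqref{matrices}, applying $C_a$ increases the size of the support by one if $v_0=0<v_n$, and leaves the size unchanged otherwise. If $v_0=v_n=0$, then $C_av=(0,0,v_1,\ldots,v_{n-1})$ is $v$ shifted to the right. Therefore, \emph{if $v_0=0$, any $n$ successive applications increase the size of the support}: at most $n-1$ shifts bring a positive entry to the last place, and the next step gives the increase.

Apply the factors of $C_u$ to $e_i$ and $e_j$, in $n$ blocks of $n$ factors each. Suppose that the two resulting vectors have disjoint supports. Since $C_0$ and $C_1$ have no zero column, supports that intersect keep intersecting, so the supports were disjoint at all times. At the start of each block, one of the two vectors thus has $0$th entry equal to~$0$, and the sum of the two sizes grows during that block. This sum starts at $2$, so it ends at $n+2$ or more. That is impossible for disjoint subsets of $\{0,\ldots,n\}$.
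\end{proof}

\begin{lemma}\label{balance}
Let $\abs{w}=t$, and let $q_j=\norm{C_we_j}$ be the column sums of $C_w$. Then
\[
q_0\le q_1\le\cdots\le q_n\le c(q_0+q_1)
\qquad\text{and}\qquad
q_n\le(t+1)q_0.
\]
\end{lemma}
\begin{proof}
For $t=0$ every $q_j$ equals $1$, and $1\le2c$. Assume the statement for $w$, and put $q_{n+1}=c(q_0+q_1)$. By~\eqref{matrices}, the column sums of $C_wC_a$ are $q_a,q_2,\ldots,q_{n+1}$. This list is nondecreasing, and
\[
q_{n+1}\le c(q_a+q_2),\qquad q_{n+1}\le q_0+q_n\le(t+2)q_a.\qedhere
\]
\end{proof}

\begin{proposition}\label{mesh}
For every $t\ge0$ we have
\[
\delta_{t+N}(c)\le\Bigl(1-\frac{2^{-N}}{t+1}\Bigr)\delta_t(c).
\]
Hence $\delta_t(c)\to0$ as $t\to\infty$, uniformly in $c\in[1/2,1]$.
\end{proposition}
\begin{proof}
Let $\abs{w}=t$ and $\abs{u}=N$. Let $p_k=[C_we_k]$ be the vertices of $\Delta_w$, and let $q_k$ be as in Lemma~\ref{balance}. The vertices of $\Delta_{wu}$ are the convex combinations
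\[
p'_j=[C_wC_ue_j]=\sum_k\alpha_{kj}\,p_k,
\qquad
\alpha_{kj}=\frac{q_k(C_u)_{kj}}{\sum_lq_l(C_u)_{lj}}.
\]
The nonzero entries of $C_a$ are at least $c$, and its column sums are at most $2c$. For $C_u$ these bounds become $c^N$ and $(2c)^N$. By Lemma~\ref{balance}, every nonzero $\alpha_{kj}$ is then at least $\varepsilon=2^{-N}/(t+1)$.

Given $i$ and $j$, Lemma~\ref{overlap} supplies an index $k$ with $\alpha_{ki}$ and $\alpha_{kj}$ both nonzero. We can thus write
\[
p'_i=\varepsilon p_k+(1-\varepsilon)z,\qquad
p'_j=\varepsilon p_k+(1-\varepsilon)z',
\]
with $z,z'\in\Delta_w$, whence $\norm{p'_i-p'_j}\le(1-\varepsilon)\delta_t(c)$. The diameter of a simplex is attained at two vertices, so the inequality follows. Iterating it from $\delta_0(c)=2$ gives
\[
\delta_{mN}(c)\le2\exp\Bigl(-2^{-N}\sum_{r=0}^{m-1}\frac1{rN+1}\Bigr),
\]
which tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
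Let $c,d\in[1/2,1]$. We prove that exactly one homeomorphism $\Phi$ satisfies $F_d\circ\Phi=\Phi\circ F_c$; the theorem is the case $c=1$, $d=1/2$. We keep the notation $\psi_w,\Delta_w$ for the inverse branches and cylinders of $F_c$, and write $\tau_w,\Gamma_w$ for those of $F_d$.

\smallskip
\emph{Existence.} Let $\Phi_0$ be the identity, and set
\begin{equation}\label{pullback}
\Phi_{t+1}=\tau_a\circ\Phi_t\circ F_c\quad\text{on $\Delta_a$,}\qquad a=0,1.
\end{equation}
We claim that each $\Phi_t$ is well defined, is continuous, and preserves the support of every point. Assume this for $t$. If $y\in\Sigma$, then $F_c(y)$ lies in $\Lambda$, and hence so does $\Phi_t(F_c(y))$. By~\eqref{fold}, the two formulas in~\eqref{pullback} agree at $y$. Thus $\Phi_{t+1}$ is well defined and continuous, and
\begin{equation}\label{branches}
\Phi_{t+1}\circ\psi_a=\tau_a\circ\Phi_t.
\end{equation}
The support of $C_av$ is determined by $a$ and the support of $v$, whatever the parameter. So $\tau_a(\Phi_t(z))$ and $\psi_a(z)$ have the same support for every $z\in\Delta$, and the claim holds for $t+1$.

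By~\eqref{branches}, we have $\Phi_s(\Delta_w)\subseteq\Gamma_w$ whenever $s\ge\abs{w}$. It follows that $\norm{\Phi_s(y)-\Phi_t(y)}\le\delta_t(d)$ for all $y$ and all $s\ge t$. By Proposition~\ref{mesh}, the maps $\Phi_t$ converge uniformly to a continuous $\Phi:\Delta\to\Delta$, and $\Phi(\Delta_w)\subseteq\Gamma_w$ for every $w$, since $\Gamma_w$ is closed. From $F_d\circ\Phi_{t+1}=\Phi_t\circ F_c$ we obtain $F_d\circ\Phi=\Phi\circ F_c$.

Exchanging $c$ and $d$ gives a continuous $\Phi'$ with $\Phi'(\Gamma_w)\subseteq\Delta_w$ for every $w$. Then $\Phi'\circ\Phi$ maps each $\Delta_w$ into itself, so for every $t$ it moves no point by more than $\delta_t(c)$. It is therefore the identity. The same holds for $\Phi\circ\Phi'$, and $\Phi$ is a homeomorphism.

\smallskip
\emph{Uniqueness.} Let $\Psi$ be a homeomorphism with $F_d\circ\Psi=\Psi\circ F_c$. By~\eqref{fold}, $\Lambda$ is the set of points with exactly one preimage, both under $F_c$ and under $F_d$. Hence $\Psi(\Lambda)=\Lambda$ and, taking preimages, $\Psi(\Sigma)=\Sigma$. So $\Psi$ permutes the two connected components $\{y_0>y_1\}$ and $\{y_0<y_1\}$ of $\Delta\setminus\Sigma$. It cannot exchange them, because $\Lambda$ misses the first and contains the point $e_1$ of the second. Thus $\Psi(\Delta_a)=\Delta_a$ for $a=0,1$. Since $\tau_a\circ F_d$ is the identity on $\Delta_a$, we get
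\[
\Psi\circ\psi_a=\tau_a\circ F_d\circ\Psi\circ\psi_a=\tau_a\circ\Psi.
\]
Therefore $\Psi(\Delta_w)=\Gamma_w$ for every $w$, and $\norm{\Psi(y)-\Phi(y)}\le\delta_t(d)$ for all $y$ and $t$. By Proposition~\ref{mesh}, $\Psi=\Phi$.
\end{proof}

\section{Self-similarity, orientation and rational points}

The proof of Theorem~\ref{main} is complete. We add that the same setting gives quick proofs of the analogues of \S1(1)--(3), which are due to Panti~\cite[\S3]{panti08}. For the singularity of $\Phi$ and for its behavior on other preperiodic points we refer to his paper. From now on $\Phi$ is the map of Theorem~\ref{main}, so that $\psi_w,\Delta_w$ refer to $M$, and $\tau_w,\Gamma_w$ to $T$.

\begin{proposition}
For every word $w$ we have $\Phi\circ\psi_w=\tau_w\circ\Phi$, and $\Phi$ maps each face of $\Delta_w$ onto the corresponding face of $\Gamma_w$.
\end{proposition}
\begin{proof}
The identity follows by passing to the limit in~\eqref{branches}. Both $\Phi$ and $\Phi^{-1}$ are limits of support-preserving maps, so both send each closed face of $\Delta$ into itself. This proves the second statement for the empty word, and the identity transfers it to every $w$.
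\end{proof}

\begin{proposition}
$\Phi$ is isotopic to the identity, and hence preserves orientation.
\end{proposition}
\begin{proof}
In~\eqref{pullback}, fix $c=1$ and let $d$ vary in $[1/2,1]$. By induction on $t$, the point $\Phi_t(y)$ depends continuously on $(d,y)$. By Proposition~\ref{mesh}, the convergence is uniform in $(d,y)$. The limits form a continuous family of homeomorphisms, equal to the identity at $d=1$ and to $\Phi$ at $d=1/2$.
\end{proof}

Call a point \newword{rational}, or \newword{dyadic}, if all its coordinates are. It does not matter whether the coordinates $x$ or $y$ are used.

\begin{proposition}
$\Phi$ maps the rational points of $\Delta$ onto the dyadic ones.
\end{proposition}
\begin{proof}
Since $\Phi(e_0)=e_0$, it suffices to show that the points whose orbit reaches $e_0$ are the rational ones for $M$, and the dyadic ones for $T$. In both cases one inclusion is clear, because $\psi_a$ preserves rational points and $\tau_a$ preserves dyadic points. For the other, let $f_c(y)$ be the vector in brackets in~\eqref{family}, and put
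\[
L(v)=(v_0+v_1,\,v_2,\ldots,v_n,\,0).
\]
For nonzero $v\ge0$ we have $F_c([v])=[f_c(v)]$ and $L^n(v)=\norm{v}e_0$. Both $f_1$ and $f_{1/2}$ send integer vectors to integer vectors. Let $v\ge0$ be a nonzero integer vector.

The map $f_1$ lowers the norm by $\min(v_0,v_1)$, so this minimum is eventually always $0$ along the $f_1$-orbit of $v$. From then on $f_1$ acts as $L$, and the $M$-orbit of $[v]$ reaches $e_0$ within $n$ more steps.

The map $f_{1/2}$ preserves the norm, and agrees with $L$ modulo~$2$. If $\norm{v}=2^m$ with $m\ge1$, all entries of $f_{1/2}^n(v)$ are therefore even. So $T^n([v])=[v']$ for an integer vector $v'\ge0$ of norm $2^{m-1}$. By induction, the $T$-orbit of a dyadic point reaches some vertex $e_j$, and $T^j(e_j)=e_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg}
O.~R. Beaver and T.~Garrity, \emph{A two-dimensional Minkowski $?(x)$ function}, J. Number Theory \textbf{107} (2004), 105--134.

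\bibitem{dl}
I.~Daubechies and J.~C. Lagarias, \emph{Sets of matrices all infinite products of which converge}, Linear Algebra Appl. \textbf{161} (1992), 227--263.

\bibitem{gm}
T.~Garrity and P.~McDonald, \emph{Generalizing the Minkowski question mark function to a family of multidimensional continued fractions}, arXiv:1701.09070.

\bibitem{gi}
M.~Giampieri and S.~Isola, \emph{A one-parameter family of analytic Markov maps with an intermittency transition}, arXiv:math/0308020.

\bibitem{grabiner}
D.~J. Grabiner, \emph{Farey nets and multidimensional continued fractions}, Monatsh. Math. \textbf{114} (1992), 35--61.

\bibitem{hajnal}
J.~Hajnal, \emph{Weak ergodicity in non-homogeneous Markov chains}, Proc. Cambridge Philos. Soc. \textbf{54} (1958), 233--246.

\bibitem{kh}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

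\bibitem{monk}
R.~M\"onkemeyer, \emph{\"Uber Fareynetze in $n$ Dimensionen}, Math. Nachr. \textbf{11} (1954), 321--344.

\bibitem{panti08}
G.~Panti, \emph{Multidimensional continued fractions and a Minkowski function}, Monatsh. Math. \textbf{154} (2008), 247--264; arXiv:0705.0584.

\bibitem{panti11}
G.~Panti, \emph{Kakutani-von Neumann maps on simplexes}, arXiv:1001.3324.

\bibitem{panti26}
G.~Panti, \emph{There is only one Farey map}, Ann. Mat. Pura Appl. (2026), doi:10.1007/s10231-026-01693-1; arXiv:2506.02984.

\bibitem{salem}
R.~Salem, \emph{On some singular monotonic functions which are strictly increasing}, Trans. Amer. Math. Soc. \textbf{53} (1943), 427--439.

\bibitem{schweiger}
F.~Schweiger, \emph{Multidimensional continued fractions}, Oxford University Press, 2000.

\end{thebibliography}

\end{document}
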